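\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{Balanced rational normal curves on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X \subset \PP^n$ be a general Fano complete intersection of dimension at least $2$, in any characteristic. We give a short proof that $X$ contains a rational normal curve with balanced normal bundle in each degree $e \leq n$. This includes the main theorem of Coskun and Riedl \cite{CR}. A single construction handles all multidegrees, and it also proves their conjecture on complete intersections of quadrics.
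\end{abstract}

\maketitle

\section{Introduction}
The splitting type of the normal bundle of a rational curve measures how freely the curve moves in the ambient variety. The most favorable case is that of a {\em balanced} bundle, that is, a sum $\bigoplus \OO_{\PP^1}(a_i)$ in which any two of the $a_i$ differ by at most one. Coskun and Riedl \cite{CR} proved that general Fano complete intersections contain rational curves of low degree with balanced normal bundle. In this paper, we deduce their theorem, in a slightly stronger form, from a factorization of the Jacobian matrix along a rational normal curve. The ground field $K$ is algebraically closed, and its characteristic plays no role.

Throughout, fix integers $1 \leq k \leq n-2$ and $d_1, \dots, d_k \geq 2$, and put $d = \sum d_i$ and $r = n-k-1$. A smooth complete intersection of type $(d_1, \dots, d_k)$ in $\PP^n$ is Fano when $d \leq n$. The only Fano case excluded by the assumption $k \leq n-2$ is the plane conic. Our main result reads as follows.

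\begin{theorem*}
A general Fano complete intersection $X \subset \PP^n$ of type $(d_1, \dots, d_k)$ contains, for each $1 \leq e \leq n$, a rational normal curve of degree $e$ with balanced normal bundle.
\end{theorem*}

The main theorem of \cite{CR} is this statement in two cases: when some $d_i \geq 3$, and when all $d_i = 2$, $n \geq 2k+1$ and $e \leq n-1$. As observed there, it refines the theorem of Chen and Zhu \cite{ChenZhu} and Tian \cite{Tian} that $X$ is separably rationally connected. Recall that a smooth rational curve on a smooth variety is {\em very free} if its normal bundle is ample.

\begin{corollary*}
Let $e_0 = \lceil \frac{n-k+1}{n-d+1} \rceil$. A general Fano complete intersection of type $(d_1, \dots, d_k)$ in $\PP^n$ contains very free rational curves of all degrees $e_0 \leq e \leq n$. In particular, it is separably rationally connected.
\end{corollary*}

Let $C$ be a rational normal curve of degree $e$ in the smooth locus of a complete intersection $X = V(F_1, \dots, F_k)$. As in \cite{CR}, we view $N_{C/X}$ as the kernel of the Jacobian map
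\[ \dd F : N_{C/\PP^n} \longrightarrow \bigoplus_{i=1}^k \OO_{\PP^1}(ed_i). \]
When all $d_i \geq 3$, Coskun and Riedl show that every homomorphism between these two bundles is a Jacobian map, by degenerating $C$ to a chain of lines. Coskun and Smith \cite{CS} later gave a direct proof of this step. The step fails for quadrics, which are the hard case of the theorem. In \cite[\S\S 4--5]{CR} they are treated by explicit matrix computations, smoothings of nodal curves and an induction on $n$. Mioranci \cite{Mioranci} and Ran \cite{Ran} obtain further results for hypersurfaces. The recent survey \cite{CLV} records the theorem in its original form, and we know of no other proof that covers all multidegrees.

Our argument does not need to know which homomorphisms are Jacobian maps. For general binary forms $f_1, \dots, f_{n-1}$ of suitable degrees, we write down quadrics $Q_1, \dots, Q_{n-1}$ containing $C$ whose Jacobian map is the diagonal matrix $\diag(f) = \diag(f_1, \dots, f_{n-1})$. Equations of the form $F_i = \sum_l G_{il} Q_l$ then give
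\[ \dd F = g \circ \diag(f), \]
where the matrix $g = (G_{il}|_C)$ is arbitrary, whether or not some $d_i$ equals $2$. The kernel of this product is obtained from $\ker g$ by imposing one linear condition at each root of each $f_l$. If we let the roots collide in groups of $r$, the rank of $\ker g$, then each full group merely twists $\ker g$ by $\OO_{\PP^1}(-1)$. This yields our main technical result, in which $X$ need not be Fano.

\begin{theorem*}
Let $C \subset \PP^n$ be a rational normal curve of degree $e \leq n$, and let $X$ be a general complete intersection of type $(d_1, \dots, d_k)$ containing $C$. Then $X$ is smooth along $C$ and $N_{C/X}$ is balanced.
\end{theorem*}

For Fano intersections of quadrics and $e = n$, this is \cite[Conjecture 4.6]{CR}.

The ingredients have appeared before. For monomial $f_l$, the diagonal form of the Jacobian map is contained in \cite[Proposition 2.4]{CR}. Mioranci \cite{Mioranci} builds hypersurfaces from these quadrics, and the corresponding frame of the conormal bundle is written down in \cite[\S 2]{CS}. For arbitrary $f_l$, the rank $3$ quadrics that we use are studied by Han, Lee, Moon and Park \cite{HLMP}. The new point is to treat the $f_l$ as parameters and to specialize their roots. The proofs below use no results from these papers.

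\subsection*{Organization of the paper} In \S \ref{sec-prelim}, we prove two standard lemmas on bundles on $\PP^1$ and construct the quadrics $Q_l$. In \S \ref{sec-rnc}, we compute the kernel of $g \circ \diag(f)$ and obtain the technical theorem. In \S \ref{sec-fano}, we pass to a general complete intersection and deduce the main theorem and its corollary.

\section{Preliminaries}\label{sec-prelim}
This section prepares the two factors $g$ and $\diag(f)$. We write $\OO(a)$ for $\OO_{\PP^1}(a)$, and $E|_p$ for the fiber of a bundle $E$ at a point $p$.

\subsection*{Vector bundles on $\PP^1$} Call a homomorphism of vector bundles on $\PP^1$ {\em good} if it is surjective and its kernel is balanced. This is an open condition in families. Indeed, surjectivity is open, the kernels of a family of surjections form a family of vector bundles, and a bundle $E$ is balanced if and only if $H^1(\End E) = 0$.

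The next two lemmas are known; see \cite[\S 1]{Ran} for the first and \cite[\S 2]{LinLysek} for a much more general form of the second.

\begin{lemma}\label{lem-modify}
Let $E$ be a balanced bundle of rank $r$, let $p \in \PP^1$ and let $0 \leq b \leq r$. A general linear map $\lambda : E|_p \to K^b$ is surjective, and the subsheaf $E' \subset E$ of local sections $y$ with $\lambda(y(p)) = 0$ is balanced.
\end{lemma}

\begin{proof}
We may assume $b \geq 1$. Write $E = \bigoplus \OO(a_i)$ with $a_1 \geq \dots \geq a_r$. Let $A$ be the sum of the first $b$ summands and $B$ the sum of the others. A general $\lambda$ restricts to an isomorphism on $A|_p$, so projection to $B$ gives an exact sequence
\[ 0 \longrightarrow A(-p) \longrightarrow E' \longrightarrow B \longrightarrow 0. \]
Every summand of $A(-p)$ and of $B$ has degree $a_b$ or $a_b - 1$. Hence $\Ext^1(B, A(-p)) = 0$, and $E' \cong A(-p) \oplus B$ is balanced.
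\end{proof}

\begin{lemma}\label{lem-g}
For any integers $c_1, \dots, c_k \geq 0$, there is a good map $\OO^{k+r} \to \bigoplus_{i=1}^k \OO(c_i)$.
\end{lemma}

\begin{proof}
Choose nonzero binary forms $h_i$ of degree $c_i$ such that $h_1 \cdots h_k$ has distinct roots. Starting from $\OO^r$, apply Lemma \ref{lem-modify} with $b=1$ at each of these roots $p$ in turn. We obtain nonzero linear forms $\lambda_p$ on $\OO^r|_p$ such that the conditions $\lambda_p(y(p)) = 0$ define a balanced subsheaf $E \subset \OO^r$. By Lagrange interpolation, there are maps $\beta_i : \OO^r \to \OO(c_i)$ whose value at each root $p$ of $h_i$ is a nonzero multiple of $\lambda_p$. Consider the map
\[ \OO^k \oplus \OO^r \longrightarrow \bigoplus_{i=1}^k \OO(c_i), \qquad (z, y) \longmapsto \big(h_i z_i + \beta_i(y)\big)_{1 \leq i \leq k}. \]
It is surjective, since at any point at most one $h_i$ vanishes, and then $\beta_i$ does not. Projection to $y$ identifies its kernel with the sheaf of those $y$ for which $h_i$ divides $\beta_i(y)$ for all $i$. This sheaf is $E$.
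\end{proof}

\subsection*{Quadrics containing a rational normal curve} Fix $1 \leq e \leq n$. In suitable coordinates $x_0, \dots, x_n$, a rational normal curve $C \subset \PP^n$ of degree $e$ is parameterized by
\[ [s^e : s^{e-1}t : \cdots : t^e : 0 : \cdots : 0]. \]
For $a \geq 0$, a monomial of degree $ae$ in $s,t$ is a product of $a$ monomials of degree $e$. Hence every binary form of degree $ae$ is the restriction of a form of degree $a$ on $\PP^n$. If $h$ is a binary form of degree $e$, let $[h]$ denote the unique linear form in $x_0, \dots, x_e$ that restricts to $h$.

Let $W$ be the vector space with basis $\dd x_0, \dots, \dd x_n$. By the Euler sequence, $N^*_{C/\PP^n}$ is a subbundle of $W \otimes \OO(-e)$ of rank $n-1$. A form $P$ of degree $a$ that vanishes on $C$ gives the section $\dd P = \sum_j \frac{\partial P}{\partial x_j}\big|_C \, \dd x_j$ of $N^*_{C/\PP^n} \otimes \OO(ae)$. Thus a tuple $F = (F_1, \dots, F_k)$ of forms of degrees $d_1, \dots, d_k$ that vanish on $C$ gives a map
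\[ \dd F : N_{C/\PP^n} \longrightarrow M := \bigoplus_{i=1}^k \OO(ed_i). \]
If $\dd F$ is surjective, then $X = V(F)$ is smooth of codimension $k$ along $C$ by the Jacobian criterion, and $N_{C/X} = \ker \dd F$. This bundle has rank $r$ and degree $e(n-d+1)-2$.

For the rest of the paper, set
\[ m_l = \begin{cases} e-2 & \text{if } 1 \leq l \leq e-1, \\ e & \text{if } e \leq l \leq n-1, \end{cases} \qquad \text{and} \qquad N = \bigoplus_{l=1}^{n-1} \OO(2e - m_l). \]
A tuple $f = (f_1, \dots, f_{n-1})$ of binary forms with $\deg f_l = m_l$ defines a diagonal map $\diag(f) : N \to \OO(2e)^{n-1}$.

\begin{proposition}\label{prop-diagonal}
Suppose that all the $f_l$ are nonzero and that $f_1, \dots, f_{e-1}$ are linearly independent. Then there are quadrics $Q_1, \dots, Q_{n-1}$ vanishing on $C$ and an isomorphism $N_{C/\PP^n} \cong N$ under which $(\dd Q_1, \dots, \dd Q_{n-1}) : N_{C/\PP^n} \to \OO(2e)^{n-1}$ becomes $\diag(f)$.
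\end{proposition}

\begin{proof}
Define
\begin{align*}
Q_l &= [s^2 f_l]\,[t^2 f_l] - [st f_l]^2, & \eta_l &= t^2 \, \dd[s^2 f_l] - 2st \, \dd[st f_l] + s^2 \, \dd[t^2 f_l] && \text{for } l < e, \\
Q_l &= [f_l] \, x_{l+1}, & \eta_l &= \dd x_{l+1} && \text{for } l \geq e.
\end{align*}
Each $Q_l$ vanishes on $C$, and $\dd Q_l = f_l \eta_l$ by the product rule. Therefore, the map $\eta_l : \OO(m_l - 2e) \to W \otimes \OO(-e)$ lands in the subbundle $N^*_{C/\PP^n}$ away from the roots of $f_l$, and hence everywhere. At a point $(\sigma : \tau) \in \PP^1$, the values of $\eta_1, \dots, \eta_{n-1}$ are
\[ \dd[(\tau s - \sigma t)^2 f_1], \ \dots, \ \dd[(\tau s - \sigma t)^2 f_{e-1}], \quad \dd x_{e+1}, \ \dots, \ \dd x_n. \]
These $n-1$ vectors are linearly independent. Thus $(\eta_1, \dots, \eta_{n-1}) : N^* \to N^*_{C/\PP^n}$ is an isomorphism. Since $\dd Q_l = f_l \eta_l$, its dual has the required property.
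\end{proof}

The binary forms of degree $e-2$ make up a space of dimension $e-1$, so a general $f$ satisfies the hypotheses of Proposition \ref{prop-diagonal}. In particular, $N_{C/\PP^n} \cong \OO(e+2)^{e-1} \oplus \OO(e)^{n-e}$.

\section{Normal bundles of rational normal curves in complete intersections}\label{sec-rnc}
Here we keep the curve $C$ fixed and vary the equations through it. Our goal is the technical theorem of the introduction.

\begin{theorem}\label{thm-rnc}
Let $C \subset \PP^n$ be a rational normal curve of degree $e \leq n$, and let $F$ be a general tuple of forms of degrees $d_1, \dots, d_k$ vanishing on $C$. Then $\dd F$ is good. Consequently, $X = V(F)$ is smooth of codimension $k$ along $C$, and $N_{C/X}$ is balanced.
\end{theorem}

We first decide which roots of the $f_l$ will collide. The cyclic assignment used for this is McNaughton's wrap-around rule from scheduling \cite{McNaughton}.

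\begin{lemma}\label{lem-sets}
Write $\sum_l m_l = qr + b$ with $0 \leq b < r$. There are subsets $S_0, S_1, \dots, S_q$ of $\{1, \dots, n-1\}$, with $|S_0| = b$ and $|S_1| = \dots = |S_q| = r$, such that each $l$ lies in $S_j$ for exactly $m_l$ values of $j$.
\end{lemma}

\begin{proof}
Let $S_0$ consist of the $b$ largest indices. Put $m'_l = m_l - 1$ for $l \in S_0$ and $m'_l = m_l$ otherwise, so that $\sum m'_l = qr$. Only $m_1$ can be zero and $1 \notin S_0$, so all $m'_l \geq 0$. Since
\[ qr + b = (e-1)(n-2) + (n-e) \geq (e-1) r + (n-e), \]
either $q \geq e$, or $q = e-1$ and $b \geq n-e$. In the second case, $S_0$ contains every $l$ with $m_l = e$. In both cases, $m'_l \leq q$ for all $l$.

Now form a list of length $qr$ consisting of $m'_1$ copies of $1$, then $m'_2$ copies of $2$, and so on. For $1 \leq j \leq q$, let $S_j$ be the set of entries in the positions $j, j+q, \dots, j+(r-1)q$. These $r$ entries are distinct, because each index fills at most $q$ consecutive positions. Hence $l$ lies in $S_j$ for exactly $m'_l$ values $j \geq 1$.
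\end{proof}

\begin{proposition}\label{prop-product}
For a general pair $(f,g)$, where $\deg f_l = m_l$ and $g : \OO(2e)^{n-1} \to M$, the composition $g \circ \diag(f) : N \to M$ is good.
\end{proposition}

\begin{proof}
The pairs $(f,g)$ form a vector space and goodness is open, so one example is enough. The $f_l$ in this example are not required to be linearly independent.

Take $S_0, \dots, S_q$ as in Lemma \ref{lem-sets} and distinct points $p_0, \dots, p_q \in \PP^1$. Let $f_l$ be a form of degree $m_l$ whose roots are the points $p_j$ with $l \in S_j$. There is an exact sequence
\[ 0 \longrightarrow N \xrightarrow{\ \diag(f)\ } \OO(2e)^{n-1} \stackrel{\rho}{\longrightarrow} \bigoplus_{j=0}^q K^{S_j} \longrightarrow 0, \]
where $K^{S_j}$ is a skyscraper sheaf at $p_j$, and $\rho$ evaluates at $p_j$ the coordinates indexed by $S_j$. We use it to regard $N$ as a subsheaf of $\OO(2e)^{n-1}$.

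Apply Lemma \ref{lem-g} with $c_i = e(d_i - 2)$ and twist by $\OO(2e)$. Since $k + r = n-1$, this gives a surjection $g : \OO(2e)^{n-1} \to M$ whose kernel $E$ is balanced of rank $r$. We may replace $g$ by $g \circ \gamma^{-1}$ for any $\gamma \in \mathrm{GL}_{n-1}(K)$, which composes the inclusion of $E$ with $\gamma$. The components of $\rho|_E$ are then
\[ \lambda_j : E|_{p_j} \hookrightarrow K^{n-1} \stackrel{\gamma}{\longrightarrow} K^{n-1} \longrightarrow K^{S_j}. \]
For fixed $j$, every linear map $E|_{p_j} \to K^{S_j}$ arises in this way from some square matrix. Hence each of the following $q+1$ conditions holds on a dense open set of matrices $\gamma$: the map $\lambda_j$ is an isomorphism, for $1 \leq j \leq q$; and $\lambda_0$ is surjective and defines a balanced subsheaf $E' \subset E$, as in Lemma \ref{lem-modify}. Choose an invertible $\gamma$ that satisfies them all.

Then $\rho|_E$ is surjective, so $E + N = \OO(2e)^{n-1}$ and $g$ maps $N$ onto $M$. The kernel of $g|_N$ is
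\[ E \cap N = \ker (\rho|_E) = E'(-p_1 - \dots - p_q), \]
which is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rnc}]
Again one example is enough. Choose a general pair $(f,g)$, so that Propositions \ref{prop-diagonal} and \ref{prop-product} both apply. The entry $g_{il}$ of $g$ is a binary form of degree $e(d_i - 2)$, so it is the restriction of a form $G_{il}$ of degree $d_i - 2$ on $\PP^n$. Set $F_i = \sum_l G_{il} Q_l$. Since the $Q_l$ vanish on $C$, we have $\dd F_i = \sum_l g_{il} \, \dd Q_l$. Thus $\dd F = g \circ \diag(f)$, which is good.
\end{proof}

For example, take three quadrics and $e = n \geq 11$. Then $E = \OO(2n)^{n-4}$ and $\sum m_l = (n+1)(n-4) + 6$. We read off $N_{C/X} = \OO(n-1)^{n-10} \oplus \OO(n-2)^6$, in agreement with the computation in \cite[Proposition 4.3]{CR}.

\section{Balanced rational curves on general Fano complete intersections}\label{sec-fano}
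It remains to let the curve move with the equations, which is a standard deformation argument. The next theorem contains the main theorem, since its hypothesis holds for every $e \geq 1$ when $d \leq n$.

\begin{theorem}\label{thm-main}
Let $1 \leq e \leq n$ and suppose that $e(n-d+1) - 2 \geq -r$. Then a general complete intersection of type $(d_1, \dots, d_k)$ in $\PP^n$ contains a rational normal curve of degree $e$ with balanced normal bundle.
\end{theorem}

\begin{proof}
Let $H$ be the open subscheme of the Hilbert scheme of $\PP^n$ that parameterizes rational normal curves of degree $e$. It is smooth, since $H^1(N_{C/\PP^n}) = 0$ for each such curve. Let $T = \bigoplus_i H^0(\OO_{\PP^n}(d_i))$, and let $I \subset H \times T$ be the scheme of pairs $(C,F)$ with $F|_C = 0$. The restriction map $T \to H^0(C, M)$ is surjective for every $C$, so $I$ is a vector bundle over $H$ and is therefore smooth. Its tangent space at $(C,F)$ is
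\[ \{ (\nu, F') \in H^0(N_{C/\PP^n}) \oplus T \ : \ \dd F(\nu) + F'|_C = 0 \}. \]

Let $U \subset I$ be the open set where $\dd F$ is good. It is nonempty by Theorem \ref{thm-rnc}. For $(C,F) \in U$ and $X = V(F)$, the bundle $N_{C/X}$ is balanced of rank $r$ and degree at least $-r$. All of its summands thus have degree at least $-1$, so $H^1(N_{C/X}) = 0$. It follows that $\dd F : H^0(N_{C/\PP^n}) \to H^0(M)$ is surjective, so every $F' \in T$ lifts to a tangent vector of $I$ at $(C,F)$. Hence the projection $U \to T$ is smooth, and its image is a nonempty open subset of $T$.
\end{proof}

We conclude with the application to very free curves.

\begin{corollary}
Let $X \subset \PP^n$ be a general Fano complete intersection of type $(d_1, \dots, d_k)$, and let $e_0 = \lceil \frac{n-k+1}{n-d+1} \rceil$. Then $X$ contains a very free rational curve of each degree $e_0 \leq e \leq n$, and $X$ is separably rationally connected.
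\end{corollary}

\begin{proof}
A balanced bundle is ample exactly when its degree is at least its rank. For the curves of Theorem \ref{thm-main}, this condition reads $e(n-d+1) - 2 \geq n-k-1$, that is, $e \geq e_0$. Since $e_0 \leq n-k+1 \leq n$, at least one of these curves is very free. A smooth projective variety that contains a very free rational curve is separably rationally connected \cite[Theorem IV.3.7]{Kollar}.
\end{proof}

\end{document}
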